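\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem{case}{Case}
\newcommand{\C}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On 2-connected graphs without cycles of length 1 modulo $k$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A problem of Burr and Erd\H{o}s asks how many edges an $n$-vertex graph can have if none of its cycles has length $\ell$ modulo $k$. Bai, Chu, Li, Park and Ryu recently solved the 2-connected version for cycles of length $1$ modulo $3$. We solve it for cycles of length $1$ modulo $k$, for every sufficiently large odd $k$ and every $n$, and we find all extremal graphs. The theorem also covers other residues. In particular, it proves the conjecture of the same authors on cycles of length $2$ modulo $2k$ for large $k$. For graphs that need not be 2-connected, we determine the extremal number and the extremal graphs for every odd residue modulo a large odd $k$. This proves two conjectures of Bai, Grzesik, Li and Prorok for large $k$.
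\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $|G|$, $e(G)$, $\delta(G)$ and $c(G)$ for the order, size, minimum degree and circumference of $G$. The cycles whose length is congruent to $\ell$ modulo $k$ are called $(\ell\bmod k)$-cycles, and they form the family $\C_{\ell\bmod k}$. The largest size of an $n$-vertex graph without such a cycle is $ex(n,\C_{\ell\bmod k})$. The same maximum taken over 2-connected graphs is $ex_2(n,\C_{\ell\bmod k})$.

Bollob\'as \cite{Bol} proved the conjecture of Burr and Erd\H{o}s \cite{Erd} that $ex(n,\C_{\ell\bmod k})$ is linear in $n$ whenever $k\mathbb{Z}+\ell$ has an even member. The problem of finding its value is settled for $k\le4$; see \cite{BCLPR} for the history. The last case was $(\ell,k)=(1,3)$, where Bai, Li, Pan and Zhang \cite{BLPZ} obtained the sharp bound $\frac53(n-1)$. The extremal graphs often have cut-vertices, which leads to the study of $ex_2$. After work of Chu, Park and Ryu \cite{CPR}, this function was determined in the remaining cases with $k\le4$ in \cite{BCLPR}. The main theorem there gives the following value, together with the values for smaller $n$ and all extremal graphs.

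\begin{theorem}[Bai, Chu, Li, Park and Ryu \cite{BCLPR}]\label{thm:old}
If $n\ge15$, then $ex_2(n,\C_{1\bmod3})=\lceil\frac32n\rceil-1$.
\end{theorem}

That paper ends with the conjecture that $ex_2(n,\C_{2\bmod2t})=\binom t2+t(n-t)+1$ for $t\ge3$ and large $n$, the extremal graph being $K_t\vee(K_2\cup(n-t-2)K_1)$.

Less is known for general $k$. Estimates up to a constant factor appear in \cite{SV17,LYZ}. Bai, Grzesik, Li and Prorok \cite{BGLP} proved that $ex(n,\C_{\ell\bmod k})\le(k-1)(n-k+1)$ for $\ell\ne2$ and $n\ge2k-1$, and they found the exact value for odd $k$ and $\ell\in\{0,2\}$. For odd $k\ge5$ they conjectured that
\begin{align}
ex(n,\C_{1\bmod k})&\le\tfrac k2(n-1),\label{conj1}\\
ex(n,\C_{\ell\bmod k})&\le\tfrac{k+\ell-2}2\left(n-\tfrac{k+\ell-2}2\right)\quad\text{if $\ell$ is odd, $3\le\ell<k$ and $n\ge k+\ell$.}\label{conj2}
\end{align}
Chen, Liu, Wang, Wei and Yang \cite{CLWWY} showed that, for large $t$, more than $\frac{2t+1}2(n-1)$ edges force $t$ consecutive even cycle lengths. They obtained sharp bounds on $ex(n,\C_{0\bmod k})$ and $ex(n,\C_{2\bmod k})$ for large even $k$. Their theorem does not give \eqref{conj1}, since the lengths it provides at that density meet only about half of the classes modulo an odd $k$. It does not determine $ex_2$ either.

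Our main result extends Theorem~\ref{thm:old} to all large odd moduli, and to further residues.

\begin{theorem}\label{thm:main}
There is an integer $t_0$ with the following property. Let $t\ge t_0$, $2t\le k\le\frac73t$ and $\ell\equiv2t+2\pmod k$. Then for every $n\ge2t+2$,
\[
ex_2(n,\C_{\ell\bmod k})=f(n,t):=
\begin{cases}
\binom{2t}2+2(n-2t),&\text{if }n\le\frac{5t+1}2;\\[2pt]
\binom t2+t(n-t)+1,&\text{if }n\ge\frac{5t+1}2.
\end{cases}
\]
The only extremal graphs are $K_2\vee(K_{2t-2}\cup(n-2t)K_1)$ in the first range and $K_t\vee(K_2\cup(n-t-2)K_1)$ in the second.
\end{theorem}

For $3\le n\le2t+1$ the extremal graph is of course $K_n$. Taking $k=2t+1$ gives, for all large odd $k$ and all $n>k$,
\[
ex_2(n,\C_{1\bmod k})=\max\left\{\binom{k-1}2+2(n-k+1),\ \frac{k-1}2\,n-\frac{k^2-1}8+1\right\}.
\]
So the coefficient of $n$ is eventually $\frac{k-1}2$, in contrast with the value $\frac k2$ in Theorem~\ref{thm:old}. Taking $k=2t$ proves the conjecture of \cite{BCLPR} for large $t$, with the best possible range of $n$. The theorem also applies to $\ell=0$ with $k$ even, and to all even $\ell$ with $\frac67k+2\le\ell<k$.

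In Subsection~\ref{sub:general} we deduce the exact value of $ex(n,\C_{\ell\bmod k})$ for the same classes. For large $k$ this proves \eqref{conj1} and refines the two modular bounds of \cite{CLWWY}. Our method also proves \eqref{conj2} for large $k$.

\begin{theorem}\label{thm:odd}
Let $k>\ell\ge3$ be odd integers with $k$ sufficiently large, and put $t=\frac{k+\ell-2}2$. For every $n\ge2t+1$,
\[
ex(n,\C_{\ell\bmod k})=ex_2(n,\C_{\ell\bmod k})=t(n-t),
\]
and $K_{t,n-t}$ is the only extremal graph.
\end{theorem}

Both proofs use the regularity lemma, so the threshold on $k$ is very large. The moduli between $5$ and this threshold are not settled here.

\subsection*{Organization}

Section~\ref{sec:extremal} describes the extremal graphs and passes from $ex_2$ to $ex$. Section~\ref{sec:tools} lists the known theorems that we use and states our key lemma. Theorems~\ref{thm:main} and~\ref{thm:odd} are proved in Section~\ref{sec:proofs}, followed by the key lemma. Section~\ref{sec:end} discusses what remains open.

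\section{Extremal graph families}\label{sec:extremal}

\subsection{The graphs $H_{n,a}$}

Fix $t\ge3$. For $n\ge2t+2$ and $a\in\{2,t\}$, let
\[
H_{n,a}=K_a\vee\bigl(K_{2t+2-2a}\cup(n-2t-2+a)K_1\bigr).
\]
These are the two graphs named in Theorem~\ref{thm:main}. They go back to the work of Woodall and Kopylov on long cycles; see \cite{Kop}.

\begin{fact}\label{fact:H}
The graph $H_{n,a}$ is $2$-connected and $c(H_{n,a})\le2t+1$. Also $f(n,t)=\max\{e(H_{n,2}),e(H_{n,t})\}$.
\end{fact}

\begin{proof}
There are $a\ge2$ dominating vertices, so the graph is 2-connected. Deleting them from a cycle leaves at most $a$ components. Hence a cycle has at most $a+(2t+2-2a)+(a-1)$ vertices. Finally, $e(H_{n,t})-e(H_{n,2})=(t-2)(n-\frac{5t+1}2)$.
\end{proof}

\begin{fact}\label{fact:paths}
Let $X$ be the set of dominating vertices of $H_{n,t}$. Any two vertices $u,v$ are joined by paths of all lengths from $2$ to $2t-1$, and also by a path of length $2t$ unless $u,v\in X$.
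\end{fact}

\begin{proof}
Let $Y$ consist of the other vertices, and let $yy'$ be the edge inside $Y$. Take a $(u,v)$-path that covers $X$ and alternates between $X$ and $Y$. Its length is $2t-2$, $2t-1$ or $2t$ according as two, one or none of its ends lie in $X$. In the first two cases we may choose it to contain exactly one of $y,y'$, and then insert the other. Deleting internal vertices one at a time, those of $Y$ first, gives the smaller lengths.
\end{proof}

\subsection{Extremal graphs for $ex(n,\C_{\ell\bmod k})$}\label{sub:general}

\begin{theorem}\label{thm:general}
Let $t,k,\ell$ be as in Theorem~\ref{thm:main}, and let $n-1=2tq+r$ with $0\le r<2t$. Then
\[
ex(n,\C_{\ell\bmod k})=\varphi(n):=q\binom{2t+1}2+\binom{r+1}2 .
\]
For $n\ge2$, the extremal graphs are the connected graphs whose blocks are $q$ copies of $K_{2t+1}$ and, if $r>0$, one copy of $K_{r+1}$.
\end{theorem}

\begin{proof}
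As $k\ge2t$, every $(\ell\bmod k)$-cycle has length at least $2t+2$. So the listed graphs contain none.

We check that $f(n,t)<\varphi(n)$ for $n\ge2t+2$. Here $q\ge1$, so
\[
\varphi(n)=t(n-1)+qt-\tfrac12r(2t-1-r)\ge tn-\tbinom t2>e(H_{n,t}).
\]
If $n\le\frac{5t+1}2$, then also $e(H_{n,2})\le\binom{2t}2+t+1<\binom{2t+1}2\le\varphi(n)$.

An extremal graph $G$ is connected, since an edge added between two components lies on no cycle. The order, size and cycle lengths of a connected graph depend only on its list of blocks. A block $B$ with $|B|\ge2t+2$ has fewer than $\varphi(|B|)$ edges by Theorem~\ref{thm:main}, so replacing it by a listed graph of the same order would gain edges. Thus all blocks have at most $2t+1$ vertices, and they are complete by maximality. If two blocks had orders $a\le b\le2t$, changing these to $a-1$ and $b+1$ would gain edges. So $G$ is one of the listed graphs.
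\end{proof}

\section{Results used in the proofs}\label{sec:tools}

We begin with known results on long cycles and on cycles of prescribed length.

\begin{theorem}[Kopylov \cite{Kop}]\label{thm:kop}
If $G$ is $2$-connected, $|G|=n\ge2t+2$ and $c(G)\le2t+1$, then $e(G)\le f(n,t)$. Equality requires $G\cong H_{n,2}$ or $G\cong H_{n,t}$.
\end{theorem}

\begin{theorem}\label{thm:classic}
Let $G$ be a graph on $n\ge6$ vertices.
\begin{itemize}
\item[$(1)$] {\rm(Dirac \cite{Dir})} If $G$ is $2$-connected, then $c(G)\ge\min\{n,2\delta(G)\}$.
\item[$(2)$] {\rm(Erd\H{o}s and Gallai \cite{EG})} If $s\ge3$ and $e(G)>\frac12(s-1)(n-1)$, then $c(G)\ge s$.
\item[$(3)$] {\rm(Brandt \cite{Bra})} If $G$ is non-bipartite and $e(G)>\frac14(n-1)^2+1$, in particular if $e(G)>\frac14n^2$, then $G$ has cycles of all lengths from $3$ to $c(G)$.
\item[$(4)$] {\rm(Brandt, Faudree and Goddard \cite{BFG})} If $G$ is non-bipartite and $\delta(G)\ge\frac{n+2}3$, then $G$ has cycles of all lengths from $4$ to $c(G)$.
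\item[$(5)$] {\rm(Faudree and Schelp \cite{FS})} If $\delta(G)\ge\frac{n+1}2$, then any two vertices are joined by paths of all lengths from $5$ to $n-1$.
\item[$(6)$] {\rm(P\'osa \cite{Pos63})} If $\delta(G)\ge\frac{n+p}2$, then every matching with $p$ edges lies in a Hamilton cycle.
\item[$(7)$] {\rm(Jackson \cite{Jac})} If $G$ is bipartite with parts $A$ and $B$, $|A|=d$, $|B|\le2d-2$, and all vertices of $A$ have degree at least $d$, then $G$ has a $2d$-cycle.
\end{itemize}
\end{theorem}

The next result strengthens a theorem of Gao, Huo, Liu and Ma \cite{GHLM}.

\begin{theorem}[Chiba, Ota and Yamashita \cite{COY}]\label{thm:adm}
Let $G$ be a $2$-connected graph on at least four vertices, and let $x,y,z\in V(G)$ with $x\ne y$. If all other vertices have degree at least $s+1$, then there are $s$ paths from $x$ to $y$ whose lengths form an arithmetic progression with difference $1$ or $2$.
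\end{theorem}

A graph is \emph{$s$-linked} if any $s$ disjoint pairs of vertices can be joined by $s$ disjoint paths.

\begin{theorem}[Mader \cite{Mad}; Thomas and Wollan \cite{TW}]\label{thm:conn}
Every graph of average degree at least $4s$ has an $s$-connected subgraph. Every $10s$-connected graph is $s$-linked.
\end{theorem}

\begin{lemma}[Verstra\"ete \cite{Ver}]\label{lem:theta}
Let $\Theta$ be a cycle with a chord, and let $(A,B)$ be a partition of $V(\Theta)$ into nonempty sets. Unless $\Theta$ is bipartite with parts $A$ and $B$, it has paths of all lengths from $1$ to $|\Theta|-1$ with one end in $A$ and the other in $B$.
\end{lemma}

We use the degree form of the regularity lemma \cite{KS} together with \L uczak's connected matching method (see \cite{FL}), in the following standard form.

\begin{lemma}\label{lem:reg}
Let $\gamma>0$, and let $H$ be a graph whose order $n$ is sufficiently large in terms of $\gamma$. There are a partition $V_0,V_1,\dots,V_r$ of $V(H)$, with $|V_0|\le\gamma n$ and $|V_1|=\dots=|V_r|=m\le\gamma n$, and a graph $R$ on $\{1,\dots,r\}$, such that:
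\begin{itemize}
\item[$(1)$] for $i\ge1$, each vertex of $V_i$ has at most $\gamma n$ neighbors outside $\bigcup_{j\in N_R(i)}V_j$;
\item[$(2)$] if a component of $R$ has a matching with $\nu$ edges, then $H$ has cycles of all even lengths from $4$ to $2(1-\gamma)\nu m$.
\end{itemize}
\end{lemma}

We can now state the key lemma. A \emph{$d$-split} of a graph is a partition $(A,S,B)$ of its vertex set, with $S$ possibly empty, such that
\[
|A|,|B|\ge d/2\qquad\text{and}\qquad e(A,B)+d|S|<d^2/100.
\]

\begin{lemma}\label{lem:key}
Let $d$ be sufficiently large, and let $H$ be a graph with $|H|\ge2d$ and $\delta(H)\ge d$. Then $H$ has a $2d$-cycle, or cycles of $3d$ consecutive even lengths, or a $d$-split.
\end{lemma}

We prove it in Subsection~\ref{sub:key}. If $k\le3d$, each of its first two outcomes gives a $(2d\bmod k)$-cycle. For the third outcome we have the following observation.

\begin{fact}\label{fact:split}
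Let $(A,S,B)$ be a $d$-split of $H$, where $\delta(H)\ge d$. Then $|A\cup S|\ge0.9d$, and $H[A]$ has a subgraph of minimum degree at least $0.8d$. The same holds for $B$.
\end{fact}

\begin{proof}
Let $A_0$ consist of the vertices of $A$ with fewer than $d/10$ neighbors in $B$. Then $|A\setminus A_0|+|S|\le\frac{10}d(e(A,B)+d|S|)<d/10$. So $A_0\ne\emptyset$, and each of its vertices has at least $0.9d$ neighbors in $A\cup S$ and at least $0.8d$ in $A_0$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Fact~\ref{fact:H} gives the lower bound. Let $G$ be a 2-connected graph on $n\ge2t+2$ vertices with no $(\ell\bmod k)$-cycle and with $e(G)\ge f(n,t)$. We show that $G\cong H_{n,2}$ or $G\cong H_{n,t}$. Throughout, $t$ is large, $d=t+1$ and $N=\lfloor3.4t\rfloor$. For a graph $F$ put
\[
g(F)=e(F)-t|F|+\binom{t+1}2 .
\]
We have $g(H_{n,t})=1$, and hence $g(G)\ge1$. Comparison with a complete graph shows that
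\begin{equation}\label{eq:g}
g(F)\le\tfrac12(|F|-t)(|F|-t-1).
\end{equation}

\begin{claim}\label{cl:small}
If $F\subseteq G$, $2t+2\le|F|\le N$ and $g(F)\ge1$, then $c(F)\le2t+1$.
\end{claim}

\begin{proof}
The concave function $tx-\binom{t+1}2-\frac14x^2$ is positive at $x=2t+2$ and at $x=3.4t$. Thus $e(F)>\frac14|F|^2$. Since $F$ has no $(2t+2)$-cycle, the claim follows from Theorem~\ref{thm:classic}(3).
\end{proof}

If $n\le N$, we are done by Claim~\ref{cl:small} and Theorem~\ref{thm:kop}. (Lin \cite{Lin} combines the theorems of Brandt and Kopylov in the same way.) So let $n>N$.

\begin{claim}\label{cl:two}
Let $Q\subseteq G$ with $|Q|\ge2$, and suppose that any two vertices of $Q$ are joined in $Q$ by paths of $p$ consecutive lengths, where $2\le p\le2t$. Then every subgraph $F$ of $G-V(Q)$ has $\delta(F)\le\frac73t-p+1$.
\end{claim}

\begin{proof}
We may assume that $\delta(F)\ge3$. Let $D$ be a block of $F$ containing at most one cut-vertex of $F$. It is 2-connected, and all but at most one of its vertices have degree at least $\delta(F)$ in $D$. As $G$ is 2-connected, there are two disjoint paths between $Q$ and $D$ with no internal vertex in $Q\cup D$. Join their ends in $D$ by the $\delta(F)-1$ paths from Theorem~\ref{thm:adm}, and their ends in $Q$ by the $p$ given paths. This yields cycles of $p+\delta(F)-2$ consecutive lengths. Hence $p+\delta(F)-2\le k-1$.
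\end{proof}

\begin{claim}\label{cl:clique}
Let $J\subseteq G$ satisfy $0.9t\le|J|\le N$ and $g(J)\ge\frac12x^2$, where $x\ge t/2$. Then $x\le t+1$, and every subgraph $F$ of $G-V(J)$ has $\delta(F)\le\frac43t-x+6$.
\end{claim}

\begin{proof}
Among the subgraphs of $J$ with at least $0.9t$ vertices, choose $Q$ with $g(Q)$ maximum, and then with $|Q|$ minimum. By \eqref{eq:g}, $|Q|\ge t+x$. Deleting any vertex of $Q$ lowers $g$, so $\delta(Q)\ge t+1$.

Suppose that $Q$ is not 2-connected. Then it is the union of two proper subgraphs $Q_1,Q_2$ that share at most one vertex and have at least $t+2$ vertices each. We have $g(Q)\le g(Q_1)+g(Q_2)-\binom t2$, so the choice of $Q$ gives $g(Q_1),g(Q_2)\ge\binom t2$. By \eqref{eq:g}, $|Q_1|,|Q_2|\ge2t$, which contradicts $|Q|\le N$.

So $Q$ is 2-connected, and Claim~\ref{cl:small} and Theorem~\ref{thm:classic}(1) give $|Q|\le2t+1$. In particular $x\le t+1$. By Theorem~\ref{thm:classic}(5), Claim~\ref{cl:two} applies with $p=|Q|-5\ge t+x-5$.
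\end{proof}

Let $H$ be an induced subgraph of $G$ of least order subject to $|H|\ge N$ and $g(H)\ge1$. This choice is modeled on the proof of Mader's theorem.

\begin{claim}
$|H|=N$.
\end{claim}

\begin{proof}
Otherwise $\delta(H)\ge d$ by minimality, and Lemma~\ref{lem:key} gives a $d$-split $(A,S,B)$ of $H$. Put $H_A=H[A\cup S]$ and $H_B=H[B\cup S]$. Then
\[
1\le g(H)\le g(H_A)+g(H_B)-\binom{t+1}2+e(A,B)+t|S|.
\]
By symmetry we may assume that $g(H_A)\ge0.24t^2$. Minimality gives $|H_A|<N$, and Fact~\ref{fact:split} gives $|H_A|\ge0.9t$. By Claim~\ref{cl:clique} with $x=0.6t$, every subgraph of $H[B]$ has minimum degree less than $0.75t$. This contradicts Fact~\ref{fact:split}.
\end{proof}

\begin{claim}
$H$ is $2$-connected.
\end{claim}

\begin{proof}
Suppose not. The numbers $|B|-1$, over all blocks $B$ of $H$, add up to at most $N-1$. Since $e(H)\ge0.85tN$, some block $B$ has $e(B)>0.85t(|B|-1)$, and so $|B|\ge1.7t$. Let $F=H-V(B)$ and $b=|F|$. Then $1\le b\le1.7t$. Each vertex of $F$ has at most one neighbor in $B$, so $g(H)\ge1$ yields
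\begin{equation}\label{eq:block}
g(B)\ge1+(t-1)b-e(F)\ge1+b\left(t-\tfrac{b+1}2\right).
\end{equation}
In particular $g(B)>1$. By Claim~\ref{cl:small} and Theorem~\ref{thm:kop}, $|B|\le\frac{5t+1}2$. Thus $0.8t\le b\le1.7t$, and \eqref{eq:block} gives $g(B)\ge\frac14t^2$.

Apply Claim~\ref{cl:clique} to $B$ with $x=\sqrt{2g(B)}$. We get $0.7t\le x\le t+1$. As $F$ has a subgraph of minimum degree at least $e(F)/b$, we also get from \eqref{eq:block} that
\[
\frac43t-x+6\ge\frac{e(F)}b\ge t-1-\frac{x^2}{1.6t}.
\]
But $x-x^2/(1.6t)\ge0.37t$ throughout this range of $x$, a contradiction.
\end{proof}

By Claim~\ref{cl:small} and Theorem~\ref{thm:kop}, $H\cong H_{N,t}$. Let $X$ be its set of dominating vertices, and let $Y$ consist of all vertices of $G-X$ adjacent to every vertex of $X$. If $G[Y]$ had two edges, it would contain $t$ disjoint paths with $t+2$ vertices in total. Together with $X$ these would form a $(2t+2)$-cycle. Hence $H^*=G[X\cup Y]$ is isomorphic to $H_{|H^*|,t}$, and $g(H^*)=1$.

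Let $U=V(G)\setminus V(H^*)$. Let $U_1$ consist of the vertices of $U$ with at least two neighbors in $H^*$, and let $U_0=U\setminus U_1$. Since there is no $(2t+2)$-cycle, the paths of lengths $2t$, $2t-1$ and $2t-2$ in Fact~\ref{fact:paths} show in turn that:
\begin{itemize}
\item a vertex of $U_1$ has no neighbor in $Y$, and so has at most $t-1$ neighbors in $H^*$;
\item $U_1$ is independent;
\item no vertex of $U_0$ has two neighbors in $U_1$.
\end{itemize}
Moreover, Claim~\ref{cl:two} with $Q=H^*$ and $p=2t-2$ gives $e(G[U_0])\le(\frac t3+3)|U_0|$. So the number of edges meeting $U$ is at most
\[
(t-1)|U_1|+\left(\tfrac t3+5\right)|U_0|\le(t-1)|U|.
\]
It follows that $1\le g(G)\le g(H^*)-|U|=1-|U|$. Therefore $U=\emptyset$ and $G\cong H_{n,t}$. \qed

\subsection{Proof of Theorem~\ref{thm:odd}}

Here $\ell\le t$ and $k<2t$. The least positive even member of $k\mathbb{Z}+\ell$ is $2t+2$, so $K_{t,n-t}$ has no $(\ell\bmod k)$-cycle. Let $G$ be any graph on $n\ge2t+1$ vertices with no such cycle and with $e(G)\ge t(n-t)$. We show by induction on $n$ that $G\cong K_{t,n-t}$.

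Let $n=2t+1$. If $G$ were non-bipartite, it would contain $C_\ell$ by Theorem~\ref{thm:classic}(2) and (3). So $G$ is bipartite, and its size forces $G\cong K_{t,t+1}$.

Now let $n\ge2t+2$, and suppose first that some vertex $v$ has degree at most $t$. By induction $G-v\cong K_{t,n-1-t}$, and $v$ has degree exactly $t$. Two neighbors of $v$ in the larger part would give $C_{2t+2}$, and a neighbor in each part would give $C_\ell$. Hence $G\cong K_{t,n-t}$.

It remains to exclude $\delta(G)\ge d:=t+1$. In that case Lemma~\ref{lem:key} gives a $d$-split $(A,S,B)$. Put $F_1=G[A\cup S]$, $F_2=G[B\cup S]$ and $g'(F)=e(F)-t(|F|-t)$. Since $g'(G)\ge0$,
\[
g'(F_1)+g'(F_2)\ge t^2-e(A,B)-t|S|\ge0.98t^2 .
\]
If $|F_i|\ge2t+1$, then $g'(F_i)\le0$ by induction. If $|F_i|\le2t$, then $e(F_i)\le\frac12t|F_i|$, as otherwise Theorem~\ref{thm:classic}(2) and (3) give $C_\ell$. In this case Fact~\ref{fact:split} yields $g'(F_i)\le t^2-\frac12t|F_i|\le0.55t^2$.

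Consequently both $F_i$ satisfy $g'(F_i)\ge0.43t^2$ and $0.9t\le|F_i|\le1.14t$. Then $e(F_1)\ge t|F_1|-0.57t^2>\frac14|F_1|^2$, so $G$ contains a triangle. Also $n\le2.28t$ and $c(G)>\delta(G)>\ell$. By Theorem~\ref{thm:classic}(4), $G$ contains $C_\ell$, a contradiction. \qed

\subsection{Proof of Lemma~\ref{lem:key}}\label{sub:key}

We first find small dense subgraphs. The argument follows Verstra\"ete \cite{Ver} and Sudakov and Verstra\"ete \cite{SV08}, and the cycle in it is constructed as in \cite{BBDK}.

\begin{fact}\label{fact:spot}
Let $F$ have average degree at least $D\ge24$ and no $L$ consecutive even cycle lengths. Then $F$ has a bipartite subgraph with at most $2L$ vertices and average degree at least $D/24$.
\end{fact}

\begin{proof}
Take a connected bipartite subgraph of average degree at least $D/2$, and a breadth-first search tree in it. Two consecutive levels $L_i,L_{i+1}$ span average degree at least $D/4$. So they contain a bipartite subgraph $F'$ with $\delta(F')\ge D/8\ge3$.

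Let $v_1\dots v_p$ be a longest path of $F'$, and let $S$ be the set of last vertices of the paths obtained from it by sequences of rotations fixing $v_1$. Let $S'$ consist of $S$ and its neighbors in $F'$. Then $S'$ lies on the path, and $|S'|\le3|S|$ by P\'osa's lemma \cite{Pos76}. Hence $F'[S']$ has average degree at least $D/24$.

Let $v_j$ be the first vertex of the path in $S'$. Every pivot of a rotation lies in $S'$, so every rotated path starts with $v_1\dots v_j$. Thus $v_j\notin S$, and $v_j$ is adjacent to the last vertex of some rotated path. This gives a cycle $C$ on $\{v_j,\dots,v_p\}\supseteq S'$. It has a chord, because the vertices of $S$ have degree at least $3$.

Let $w$ be the last common ancestor in the tree of the vertices of $V(C)\cap L_i$, say at distance $h$ from them. Let $A\ne\emptyset$ consist of those among them that descend from one fixed child of $w$. The set $V(C)\setminus A$ meets both levels. By Lemma~\ref{lem:theta}, $C$ and its chord contain paths of lengths $2,4,\dots,|C|-2$ from $A$ to $(V(C)\cap L_i)\setminus A$. Each is closed to a cycle by a tree path of length $2h$. So $|C|/2-1<L$, and $|S'|\le|C|\le2L$.
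\end{proof}

Suppose now that $H$ is a counterexample to Lemma~\ref{lem:key}, and let $n=|H|$. All constants below are independent of $d$ and $H$, and $d$ is large in terms of them. A vertex cut of size less than $d/100$ would give a $d$-split, so $H$ is $(d/100)$-connected.

\begin{claim}\label{cl:cover}
For each fixed $\alpha\in(0,1)$ there is a constant $C(\alpha)$ such that some set $W$ of at most $C(\alpha)d$ vertices has the following property: all but at most $\alpha n$ vertices of $H$ have at least $(1-\alpha)d$ neighbors in $W$.
\end{claim}

\begin{proof}
Put $\beta=\alpha^2/200$ and $r=\lceil3/\beta\rceil$. A \emph{spot} is a bipartite $\beta d$-connected subgraph with at most $6d$ vertices. We show that $H$ has no $3r+2$ disjoint spots.

Suppose that it has. In one spot choose a vertex $u$ with neighbors $u_1,u_2,u_3$, and in another choose $v$ with neighbors $v_1,v_2,v_3$. Call the other spots $F_{ij}$, where $1\le i\le3$ and $1\le j\le r$, and choose distinct vertices $a_{ij},b_{ij}$ in each. Form $H^+$ from $H-\{u,v\}$ by making every $V(F_{ij})$ a clique. By Theorem~\ref{thm:conn}, $H^+$ has $3r+3$ disjoint paths joining the pairs
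\[
(u_i,a_{i1}),\ (b_{i1},a_{i2}),\ \dots,\ (b_{i,r-1},a_{ir}),\ (b_{ir},v_i)\qquad(i=1,2,3).
\]
We take each path to be induced in $H^+$, so that it meets each $F_{ij}$ in at most two vertices.

After a bounded number of vertices is deleted from a spot, what remains is 2-connected with minimum degree at least $\beta d/2+3$. In particular its diameter is at most $36/\beta$. We can therefore replace the added edges on our paths, one at a time, by paths of length at most $36/\beta$ in the corresponding spots, keeping all paths disjoint. The resulting paths lie in $H$ and use a bounded number of vertices of each $F_{ij}$.

Delete these vertices, except $a_{ij}$ and $b_{ij}$, from $F_{ij}$. By Theorem~\ref{thm:adm}, the rest contains at least $\beta d/2+1$ paths from $a_{ij}$ to $b_{ij}$ with lengths in arithmetic progression. The difference is $2$, since spots are bipartite. For each $i$ we obtain $(u,v)$-paths whose lengths form a progression with difference $2$ and at least $r\beta d/2+1$ terms. Paths with different $i$ are internally disjoint. Two of the three progressions have the same parity, so $H$ has $3d$ consecutive even cycle lengths, a contradiction.

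Let $W$ be the vertex set of a maximal family of disjoint spots. Then $|W|\le6(3r+1)d$. By Fact~\ref{fact:spot} and Theorem~\ref{thm:conn}, $H-W$ has average degree less than $\alpha^2d/2$. So at most $\alpha n/2$ of its vertices have more than $\alpha d$ neighbors outside $W$. If $|W|\le\alpha n/2$, then $W$ is as required. Otherwise $n\le12(3r+1)d/\alpha$, and we take $V(H)$ instead.
\end{proof}

Let $0<\eps\le10^{-3}$. Call a set $X\subseteq V(H)$ an \emph{$\eps$-frame} if $(1-\eps)d\le|X|\le d$ and, for every $x\in X$, all but at most $d/10$ other vertices of $X$ have at least $1.1d$ common neighbors with $x$ outside $X$. Let $Y(X)$ be the set of vertices outside $X$ with at least $4\eps d$ neighbors in $X$. The next claim uses the exact bound $\delta(H)\ge d$.

\begin{claim}\label{cl:frame}
Let $X$ be an $\eps$-frame, let $W\subseteq V(H)$, and let $T$ be the set of vertices with fewer than $d/2$ neighbors in $W$. Then
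\[
|Y(X)|\le|T|+4|W|/d+d/10.
\]
\end{claim}

\begin{proof}
Put $Y=Y(X)$ and $j=d-|X|\le\eps d$. A \emph{link} is a path in $H-X$ of length $1$, $2$, $3$ or $4$ with both ends in $Y$. We first show that
\begin{equation}\label{eq:links}
\text{no family of at most $2j$ disjoint links has even total length at least $2j$.}
\end{equation}
Suppose that $p\le2j$ disjoint links have total length $2s$, where $j\le s\le4j$. Extend them by one edge at each end to $2p$ distinct vertices of $X$. Choose $X'\subseteq X$ of size $d-s$ containing these vertices. Form a graph on $X'$ by joining the two ends of each extended link, and also every pair with at least $1.1d$ common neighbors outside $X$. Its minimum degree is at least $|X'|-1-d/10\ge(|X'|+p)/2$. By Theorem~\ref{thm:classic}(6), it has a Hamilton cycle through the $p$ edges that come from links.

Replace these $p$ edges by the extended links, and every other edge by a path of length $2$ through an unused vertex outside $X$. This is possible because only $d+s<1.1d$ vertices outside $X$ are needed in all. We get a cycle of length $2(d-s)+2s=2d$. This contradiction proves \eqref{eq:links}. Applied to the empty family, the argument also shows that $j\ge1$.

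By \eqref{eq:links} there are no $2j$ disjoint links of equal length. So the vertex set $Z$ of a maximal family of disjoint links has size at most $40j$, and it meets every link. In particular $Y'=Y\setminus Z$ is independent.

Next take a maximal family of disjoint links of length $2$ with ends in $Y'$. By \eqref{eq:links} it has at most $j-1$ members. Let $X_1$ be the set of their middle vertices, and let $Y''$ be the set of vertices of $Y'$ that they do not cover. Since $|X\cup X_1|<d$, every $y\in Y''$ has a neighbor $v_y\notin X\cup X_1$. As $Y'$ is independent, $v_y\notin Y'$. By the maximality of the family, the vertices $v_y$ are distinct.

Hence at least $|Y|-82j-|T|$ vertices $y\in Y''$ have $v_y\notin Z\cup T$. For such $y$ we have $v_y\notin X\cup Y$, so $v_y$ has at least $d/2-4\eps d-40j\ge d/4$ neighbors in $W\setminus(X\cup Z)$. If two of these vertices $v_y,v_{y'}$ shared such a neighbor $w$, the walk $yv_ywv_{y'}y'$ would contain a link avoiding $Z$. So these neighborhoods are disjoint, and $|Y|-82j-|T|\le4|W|/d$. Finally, $82j\le d/10$.
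\end{proof}

Put $p=\lceil4C(1/2)\rceil$, $\eps=10^{-3}/p$ and $C=C(1/2)+C(\eps/2)$. Let $M\ge50$ be a constant that is large in terms of these.

\begin{case}
$n>Md$.
\end{case}

Let $W_1$ and $W_2$ be given by Claim~\ref{cl:cover} for $\alpha=1/2$ and $\alpha=\eps/2$, and let $W=W_1\cup W_2$. For each vertex $y$ fix a set $N'(y)$ of exactly $d$ neighbors, taking vertices of $W_1$ first and the other vertices of $W$ next.

At least $n/2$ vertices $y$ satisfy $|N'(y)\cap W_1|\ge d/2$. Form a graph $\Gamma$ on them by joining $y$ and $y'$ when $|N'(y)\cap N'(y')|\ge d/(2p)$. An independent set of size $p$ in $\Gamma$ would give
\[
|W_1|\ge\frac{pd}2-\binom p2\frac d{2p}>\frac{pd}4\ge C(1/2)d,
\]
which is false. By the greedy bound on the independence number, fewer than $n/4$ vertices of $\Gamma$ have degree less than $n/(8p)$. So at least $n/4$ have degree at least $n/(8p)$.

Call a pair of vertices of $W$ \emph{poor} if it has fewer than $3d$ common neighbors. By double counting, at most $120C^2d/\eps\le n/10$ of the sets $N'(y)$ contain more than $\eps d^2/40$ poor pairs. We can therefore choose $y$ such that
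\begin{itemize}
\item $y$ has degree at least $n/(8p)$ in $\Gamma$;
\item $|N'(y)\cap W|\ge(1-\eps/2)d$;
\item $N'(y)$ contains at most $\eps d^2/40$ poor pairs.
\end{itemize}
Delete from $N'(y)\cap W$ the vertices that lie in more than $d/10$ of these poor pairs. There are at most $\eps d/2$ of them, and the remaining set $X$ is an $\eps$-frame. Every neighbor of $y$ in $\Gamma$ has at least $d/(2p)-\eps d\ge4\eps d$ neighbors in $X$. Claim~\ref{cl:frame} now gives
\[
\frac n{8p}-d\le|Y(X)|\le\frac{\eps n}2+4C+\frac d{10},
\]
which is impossible for large $M$.

\begin{case}
$3d-2<n\le Md$.
\end{case}

Put $\xi=\eps/100$, and apply Lemma~\ref{lem:reg} with $\gamma=\xi/(2M^2)$. Writing $D=d/m$, we have
\[
\xi D\ge100,\qquad r\ge2.9D,\qquad\delta(R)\ge(1-\xi)D.
\]
The graph $R$ is connected. Otherwise, let $A$ be the union of the sets $V_i$ over one component and $B$ the union over the others. Then $e(A,B)+d|V_0|\le2\gamma n^2\le\xi d^2$, so $(A,V_0,B)$ would be a $d$-split. As $H$ has no $2d$-cycle, the matching number $\nu$ of $R$ is at most $(1+\xi)D$.

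By the Tutte--Berge formula, there is $S\subseteq V(R)$ with
\[
\nu=|S|+\sum_K\lfloor|K|/2\rfloor,
\]
where $K$ ranges over the components of $R-S$. If $|S|<(1-2\xi)D$, then every component has at least $100$ vertices, so $\nu\ge0.49r>(1+\xi)D$. Thus $(1-2\xi)D\le|S|\le(1+\xi)D$, and the sum is at most $3\xi D$. The nontrivial components then cover at most $9\xi D$ vertices, so $R-S$ has at least $1.8D$ isolated vertices.

Let $X_0$ be the union of the sets $V_i$ with $i\in S$, and let $Y_0$ be the union of those with $i$ isolated in $R-S$. Then $|X_0|\le(1+\xi)d$ and $|Y_0|\ge1.8d$. Each vertex of $Y_0$ has at least $(1-\xi)d$ neighbors in $X_0$, and so misses at most $2\xi d$ vertices there. Hence at most $20\xi d$ vertices of $X_0$ miss more than $|Y_0|/10$ vertices of $Y_0$. Let $X$ consist of $\lceil(1-\eps)d\rceil$ of the other vertices of $X_0$. Any two of them have at least $0.8|Y_0|>1.1d$ common neighbors in $Y_0$. So $X$ is an $\eps$-frame, and $Y_0\subseteq Y(X)$. Claim~\ref{cl:frame} with $W=V(H)$ gives $1.8d\le4M+d/10$, a contradiction.

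\begin{case}
$2d\le n\le3d-2$.
\end{case}

If $H$ is non-bipartite, it has a $2d$-cycle by Theorem~\ref{thm:classic}(1) and (4). If $H$ is bipartite, we get a $2d$-cycle by applying Theorem~\ref{thm:classic}(7) to $d$ vertices of its larger part and all of its smaller part. This last contradiction proves Lemma~\ref{lem:key}. \qed

\section{Concluding remarks}\label{sec:end}

Let $k$ be large and $n\ge2k+1$. Together with \cite{BGLP}, our theorems determine both $ex(n,\C_{\ell\bmod k})$ and $ex_2(n,\C_{\ell\bmod k})$ whenever $\ell\in\{0,2\}$ or $k\ell$ is odd. Some upper bound on $k$ in terms of $t$ is needed in Theorem~\ref{thm:main}. Indeed, if $n<k$, the only forbidden cycle is $C_{2t+2}$, whose Tur\'an number is superlinear in $n$. We have not optimized the constant $\frac73$.

Our proof says nothing about small moduli. Theorem~\ref{thm:old} shows that $t=1$ behaves differently, while for $t=2$ and $k=4$ our formula agrees with the value $2n-2$ found in \cite{BCLPR}. We expect that $k=3$ is the only exception for the residue $1$.

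\begin{conjecture}
For every $t\ge2$ and $n\ge2t+2$, we have $ex_2(n,\C_{1\bmod(2t+1)})=f(n,t)$.
\end{conjecture}

\end{document}
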